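\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\IQC}{\mathsf{IQC}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\CPC}{\mathsf{CPC}}
\newcommand{\LCD}{\mathsf{CD}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\Old}{\mathit{Old}}
\newcommand{\Lab}{\mathit{Lab}}
\newcommand{\First}{\mathit{First}}

\begin{document}

\title{Beth Definability Theorem fails between Intuitionistic and Constant Domain Logic,\\ and in all but five Least Predicate Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} By a theorem of Kreisel, every intermediate propositional logic has the Beth definability property. We determine what remains of this in two basic families of predicate logics without identity. First, intuitionistic predicate logic is the only sublogic of the logic of constant domains that has the Beth property. Thus adding Markov's principle, or any other non-intuitionistic scheme valid over constant domains, destroys both Beth definability and Craig interpolation. Second, the least predicate extension of an intermediate propositional logic has the Beth property in exactly five cases: intuitionistic logic, classical logic, and three logics of depth two. In each of our counterexamples, one sentence implicitly defines one decidable unary predicate.
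\end{quote}
\begin{quote}
{\bf Keywords.} intermediate predicate logic, Beth Definability Theorem, constant domains, Markov's principle, asimulation
\end{quote}

\section{Introduction}

Beth's theorem says that a predicate which is uniquely determined by a theory is defined by a formula. It holds in classical predicate logic and, by Sch\"utte's interpolation theorem \cite{schutte}, in intuitionistic predicate logic $\IQC$. For intermediate propositional logics the picture has long been complete: all of them have the Beth property \cite{kreisel}, and exactly seven have the stronger Craig Interpolation Property \cite{maks}.

We are concerned with the question of which intermediate \emph{predicate} logics have the Beth property, and we answer it for two families. The first is the interval between $\IQC$ and the logic $\LCD$ of constant domains. It has continuum many members \cite{suzuki}, among them the logics of Markov's principle and of the limited principle of omniscience. We show that
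\[
\text{no logic } L \text{ with } \IQC\subsetneq L\subseteq\LCD \text{ has the Beth property}
\]
(Theorem \ref{T:gap}). Nothing is assumed about the axiomatizability or Kripke completeness of $L$. The second family consists of the least predicate extensions $\Q\Lambda$ of the intermediate propositional logics $\Lambda$. Write $\Lambda_m$ for the logic of the frame consisting of a root and $m$ maximal points above it. We show that
\[
\Q\Lambda \text{ has the Beth property iff } \Lambda\in\{\IPC,\Lambda_\omega,\Lambda_2,\Lambda_1,\CPC\}
\]
(Theorem \ref{T:five}). These five extensions also have interpolation. So the two properties, which are far apart for propositional logics, coincide for their least predicate extensions.

Earlier positive results come from interpolation theorems; see \cite{gabbay, ono, gm}. Shreiner \cite{shreiner} found intermediate predicate logics without the Beth property by imposing finiteness conditions on the domains of Kripke frames. Mints, Olkhovikov and Urquhart \cite{mou} refuted interpolation for $\LCD$, and raised the question of its Beth property. A negative answer was announced in \cite{olkbeth}. The symbol defined there is a propositional letter, however, and such a letter is always explicitly definable (Remark 1 below). We therefore do not rely on that example, and $\LCD$ itself is a case of Theorem \ref{T:gap}. As far as we know, even interpolation was undecided for the logic of Markov's principle.

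Our negative proofs use three known ideas. We prove undefinability with Olkhovikov's asimulations \cite{olk}, built from finite bijections as in \cite{mou, ob}. In \S\ref{S:cd} we use two families of structures that finite maps cannot distinguish, a device due to Fine \cite{fine}. Finally, we arrange the individuals in a forest, so that the value of the defined predicate at a node is certified by its values at the children. Tree constructions of this kind were used for classical logics with generalized quantifiers by Friedman \cite{friedman} and by Makowsky and Shelah \cite{ms}. The new ingredient is the design of the certificates: from two conflicting ones we define a countermodel to an arbitrary prescribed formula.

In \S\ref{S:prelim} we fix notation and give a criterion for the failure of the Beth property. The sublogics of $\LCD$ are treated in \S\ref{S:cd} and the least predicate extensions in \S\ref{S:least}. Some remaining questions are listed in \S\ref{S:con}.

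\section{Preliminaries and notation}\label{S:prelim}

\subsection{Logics and definability}

Formulas are built from predicate letters by $\bot,\wedge,\vee,\to,\forall,\exists$. There is no identity and there are no function symbols. Constants are used only as names of individuals, and they behave in derivations like free variables. A \emph{signature} is a finite set of predicate letters.

A \emph{logic} is a set of formulas that contains $\IQC$ and is closed under modus ponens, generalization, and substitution of formulas (possibly with parameters) for predicate letters. The logic $\LCD$ is axiomatized over $\IQC$ by $\forall x(P(x)\vee S)\to\forall xP(x)\vee S$. An \emph{intermediate propositional logic} is one between the intuitionistic calculus $\IPC$ and the classical calculus $\CPC$, and $\Q\Lambda$ is the least predicate logic containing $\Lambda$. As usual, $\mathsf{KC}=\IPC+\neg p\vee\neg\neg p$ and $\LC=\IPC+(p\to q)\vee(q\to p)$. The symbol $\vdash$ denotes derivability in $\IQC$.

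\begin{definition}
Let $L$ be a logic and $T(X)$ a sentence containing the predicate letter $X$. Then $T$ \emph{implicitly defines} $X$ in $L$ if, for a fresh letter $Y$,
\[
T(X)\wedge T(Y)\to\forall\bar x(X(\bar x)\leftrightarrow Y(\bar x))\in L.
\]
It \emph{explicitly defines} $X$ if $T(X)\to\forall\bar x(X(\bar x)\leftrightarrow\theta(\bar x))\in L$ for some $\theta(\bar x)$ in the other letters of $T$. The logic $L$ has the \emph{Beth property} if the former always implies the latter. It has the \emph{Craig Interpolation Property} (CIP) if, whenever $\phi(\bar x)\to\psi(\bar x)\in L$, there is a $\theta(\bar x)$ in their common letters with $\phi\to\theta\in L$ and $\theta\to\psi\in L$.
\end{definition}

CIP implies the Beth property: interpolate between $T(X)\wedge X(\bar x)$ and $T(Y)\to Y(\bar x)$. Allowing infinite theories $T$ makes no difference, as a derivation uses only finitely many premises.

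\medskip
\textbf{Remark 1}. Suppose that $T$ implicitly defines a propositional letter $X$. Substituting $\top$ for $Y$ gives $T(X)\wedge T(\top)\to X\in L$, while $\vdash T(X)\wedge X\to T(\top)$. Hence $T(\top)$ is an explicit definition. This is the usual proof of Kreisel's theorem, and it shows that the unary predicates in our counterexamples have the least possible arity.

\subsection{Semantics}

A \emph{model} is an intuitionistic Kripke model: a poset of worlds with non-empty increasing domains $D_w$ and a persistent forcing relation $\Vdash$. The \emph{cone} of $w$ is $\{v\mid v\geq w\}$. A formula is \emph{valid} in a model if its universal closure is forced everywhere. An \emph{$L$-model} is a model in which all members of $L$ in its signature are valid. Models with constant domain are $\LCD$-models. A model is a $\Q\Lambda$-model as soon as all substitution instances of members of $\Lambda$ are valid in it; in particular, linear models are $\Q\LC$-models.

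A \emph{p-morphism} is a map $f$ between posets that sends the cone of each $w$ onto the cone of $f(w)$. If it preserves and reflects the truth of propositional variables, then it does so for all propositional formulas.

We use the following known results.
\begin{itemize}
\item[(F1)] $\IQC$ is complete for Kripke models. If $\Delta$ is a countable set of sentences and $\Delta\nvdash\psi$, then, after adding countably many constants, $\Delta$ extends to a \emph{saturated} theory omitting $\psi$. Here saturated means consistent, deductively closed, and having the disjunction and existence properties \cite[Ch.~2]{tvd}.
\item[(F2)] $\IQC$ and classical predicate logic have CIP \cite{schutte, gm}.
\item[(F3)] Every propositional formula outside $\IPC$ is refuted at the root of a tree $\{1,\dots,m\}^{\leq n}$ of finite sequences, for some $m,n\geq1$ \cite{cz}.
\item[(F4)] If $\Lambda\not\subseteq\LC$, then $\Lambda$ has finite depth and is therefore \emph{locally tabular}: up to $\Lambda$-equivalence there are only finitely many formulas in any finite set of variables \cite{cz}.
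\item[(F5)] The intermediate propositional logics with interpolation are exactly $\IPC$, $\mathsf{KC}$, $\LC$, $\Lambda_\omega$, $\Lambda_2$, $\Lambda_1$ and $\CPC$ \cite{maks}.
\end{itemize}

\subsection{Asimulations}

We need the asimulations of \cite{olk} only within a single model, and in the following form.

\begin{definition}
A \emph{$\Sigma$-asimulation} on a model assigns to all worlds $w,v$ a (possibly empty) set $\A(w,v)$ of finite injective partial maps from $D_w$ to $D_v$, such that every $f\in\A(w,v)$ satisfies:
\begin{description}
\item[(atom)] If $P\in\Sigma$, $\bar a$ is in $dom(f)$ and $w\Vdash P(\bar a)$, then $v\Vdash P(f\bar a)$.
\item[(forth)] Every $a\in D_w$ is in the domain of some $f'\supseteq f$ in $\A(w,v)$.
\item[(back)] For all $v'\geq v$ and $b\in D_{v'}$ there are $w'\geq w$ and $f'\supseteq f$, with $b$ in its range, such that $f'\in\A(w',v')$ and $(f')^{-1}\in\A(v',w')$.
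\end{description}
\end{definition}

\begin{lemma}\label{L:preserve}
If $f\in\A(w,v)$, $\bar a$ is in $dom(f)$ and $\phi$ is a $\Sigma$-formula, then $w\Vdash\phi(\bar a)$ implies $v\Vdash\phi(f\bar a)$.
\end{lemma}
\begin{proof}
By induction on $\phi$. Atoms, $\bot$, $\wedge$ and $\vee$ are immediate, and $\exists$ follows from (forth). Suppose that $v'\geq v$ forces $\psi(f\bar a)$ but not $\theta(f\bar a)$, and take $w',f'$ from (back). The induction hypothesis for $(f')^{-1}$ gives $w'\Vdash\psi(\bar a)$, and for $f'$ it gives $w'\nVdash\theta(\bar a)$. This settles implication. Likewise, if $v'\nVdash\psi(f\bar a,b)$, then (back) gives $w'\nVdash\psi(\bar a,(f')^{-1}b)$, which settles $\forall$.
\end{proof}

\begin{lemma}\label{L:criterion}
Let $X\notin\Sigma$ be unary, let $\M$ be an $L$-model of signature $\Sigma\cup\{X\}$, and let $T(X)$ be a sentence valid in $\M$ which has $\forall x(X(x)\vee\neg X(x))$ as a conjunct. Suppose that:
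\begin{enumerate}
\item $\neg(T(X)\wedge T(Y)\wedge X(a)\wedge\neg Y(a))\in L$, where $a$ is a variable;
\item for some $\Sigma$-asimulation on $\M$ there are $f\in\A(w,v)$ and $b\in dom(f)$ with $w\Vdash X(b)$ and $v\nVdash X(fb)$.
\end{enumerate}
Then $L$ lacks the Beth property.
\end{lemma}
\begin{proof}
Condition 1 also holds with $X$ and $Y$ exchanged. Since $T$ makes both predicates decidable, it defines $X$ implicitly. An explicit definition would make $X$ equivalent in $\M$ to a $\Sigma$-formula, contrary to condition 2 and Lemma \ref{L:preserve}.
\end{proof}

\section{Beth definability fails below constant domains}\label{S:cd}

Throughout this section, $L$ is a logic with $\IQC\subsetneq L\subseteq\LCD$. We will hide a countermodel to a theorem of $L$, with its growing domains, inside a model with constant domain. Two different solutions of the implicit definition will allow us to imitate those growing domains by a substitution.

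\subsection{The counterexample}

\begin{lemma}\label{L:nowhere}
There are a sentence $\chi\in L$ and a model in which $\chi$ is forced at no world.
\end{lemma}
\begin{proof}
Take a sentence $\chi_0\in L\setminus\IQC$ and a model with a root $r\nVdash\chi_0$. Let $z$ be a fresh variable. Obtain $\phi'$ from $\phi$ by replacing every atom $P(\bar x)$ by $P'(z,\bar x)$. Then $\chi:=\forall z\chi_0'$ is in $L$.

The worlds of the new model are the sequences $\bar k=(k_n)_{n<\omega}$ of old worlds with $k_n=r$ for all but finitely many $n$, ordered coordinatewise. The domain of $\bar k$ is $\omega\times\prod_nD_{k_n}$. Put
\[
\bar k\Vdash P'((n,h),(n_1,h_1),\dots,(n_l,h_l))\iff k_n\Vdash P(h_1(n),\dots,h_l(n)).
\]
The coordinate $k_n$ can be raised on its own, and every element of $D_{k_n}$ has the form $h(n)$. So the equivalence extends by induction from atoms to all formulas. Every $\bar k$ has a coordinate equal to $r$, whence $\bar k\nVdash\chi$.
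\end{proof}

Fix such a sentence $\chi$ and such a model $\mathcal K$, with worlds $k$ and domains $D_k$, and put $D=\bigcup_kD_k$. Let $\Omega$ be the forest of finite sequences
\[
(i,(d_1,u_1),\dots,(d_l,u_l)),\qquad i\in\{0,1\},\quad l\geq0,\quad (d_j,u_j)\in D\times\omega.
\]
The root $(i)$ has \emph{colour} $i$. The child $a^\frown(d,u)$ of $a$ has \emph{label} $d$ and colour $u\bmod 2$.

Consider the equivalence relations on $\omega$ with infinitely many classes, all infinite. Let $\mathcal E_1$ consist of those in which every class contains an odd number, and $\mathcal E_0$ of the others. Clearly:
\begin{equation}\label{E:dense}
\parbox{0.8\textwidth}{every equivalence relation on a finite subset of $\omega$ is the restriction of a member of $\mathcal E_0$, and also of a member of $\mathcal E_1$.}
\end{equation}

\begin{definition}
The model $\M_1$ has constant domain $\Omega$. Its worlds are the pairs $(k,s)$, where $k$ is a world of $\mathcal K$ and $s$ assigns to every $(a,d)\in\Omega\times D_k$ a relation $s_{a,d}\in\mathcal E_i$, with $i$ the colour of $a$. We put $(k,s)\leq(k',s')$ iff $k\leq k'$ and $s'$ extends $s$. At $(k,s)$:
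\begin{itemize}
\item $X(x)$ holds iff $x$ has colour $1$;
\item $\Ch(a,x)$ holds iff $x$ is a child of $a$;
\item $E(a,x)$ holds iff $x$ is a child of $a$ with label in $D_k$;
\item $C(x)$ holds iff $x$ is not a root, and has colour $1$ or a label in $D_k$;
\item $x\approx y$ holds iff $x,y$ have the same parent and the same label;
\item $x\sim y$ holds iff $x=a^\frown(d,u)$ and $y=a^\frown(d,u')$, where $d\in D_k$ and $(u,u')\in s_{a,d}$;
\item for each letter $P$ of $\chi$, $\hat P(a,x_1,\dots,x_l)$ holds iff the $x_j$ are children of $a$ with labels $d_j\in D_k$ and $k\Vdash P(d_1,\dots,d_l)$.
\end{itemize}
The signature $\Sigma$ consists of all these letters except $X$.
\end{definition}

For a formula $\phi$ in the signature of $\chi$ and a fresh variable $a$, obtain $\phi^a$ by replacing each $P(\bar x)$ by $\hat P(a,\bar x)$ and relativizing all quantifiers to $E(a,\cdot)$. Let $T_1(X)$ be the conjunction of the universal closures of the following formulas, with \eqref{E:cong} taken for every $P$ and every argument place of $P$:
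\begin{align}
&(X(x)\vee\neg X(x))\wedge(\Ch(a,x)\vee\neg\Ch(a,x)),\label{E:dec}\\
&\Ch(a,x)\to(C(x)\leftrightarrow X(x)\vee E(a,x)),\label{E:C}\\
&x\approx y\to(\hat P(a,\bar u,x,\bar v)\leftrightarrow\hat P(a,\bar u,y,\bar v)),\label{E:cong}\\
&\exists xE(a,x)\wedge\neg\chi^a,\label{E:chi}\\
&X(a)\wedge E(a,y)\to\exists x(\Ch(a,x)\wedge y\sim x\wedge X(x)),\label{E:one}\\
&\neg X(a)\wedge E(a,y)\to\exists y'\bigl(E(a,y')\wedge\forall x(y'\sim x\to x\approx y\wedge\neg X(x))\bigr).\label{E:zero}
\end{align}

\begin{lemma}\label{L:valid1}
$T_1(X)$ is valid in $\M_1$.
\end{lemma}
\begin{proof}
Formulas \eqref{E:dec}--\eqref{E:cong} hold by definition. The map $(k,s)\mapsto k$ is a p-morphism, and the labels of the $x$ with $(k,s)\Vdash E(a,x)$ are exactly the members of $D_k$. By induction on $\phi$, for a tuple $\bar x$ of such elements with labels $\bar d$ we have $(k,s)\Vdash\phi^a(\bar x)$ iff $k\Vdash\phi(\bar d)$. This gives \eqref{E:chi}. Formulas \eqref{E:one} and \eqref{E:zero} hold by the definitions of $\mathcal E_1$ and $\mathcal E_0$, since $s_{a,d}$ does not change once it is defined.
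\end{proof}

\subsection{Refuting the Beth property}

\begin{lemma}\label{L:implicit1}
$\neg(T_1(X)\wedge T_1(Y)\wedge X(a)\wedge\neg Y(a))\in L$.
\end{lemma}
\begin{proof}
We reason in $\IQC$ from $T_1(X)$, $T_1(Y)$, $X(a)$ and $\neg Y(a)$. By \eqref{E:chi} we may fix $z$ with $E(a,z)$. Put
\[
G(x):=\Ch(a,x)\wedge X(x)\wedge\neg Y(x).
\]
By \eqref{E:dec}, $G$ is decidable.

\textit{Claim 1}. $G(x)\to E(a,x)$.

From $\Ch(a,x)$ and $X(x)$ we get $C(x)$ by \eqref{E:C}. The same axiom for $Y$ gives $Y(x)\vee E(a,x)$, and $Y(x)$ is excluded.

\textit{Claim 2}. $E(a,y)\to\exists x(G(x)\wedge x\approx y)$.

Take $y'$ from \eqref{E:zero} for $Y$. Applying \eqref{E:one} for $X$ to $y'$, we get a child $x$ of $a$ with $y'\sim x$ and $X(x)$. The choice of $y'$ gives $x\approx y$ and $\neg Y(x)$.

We now replace every individual outside $G$ by $z$. For $\bar x=(x_1,\dots,x_l)$ and $I\subseteq\{1,\dots,l\}$, let $\bar x^I$ have $x_j$ in the places $j\in I$ and $z$ in the others, and put
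\[
G_I(\bar x):=\bigwedge_{j\in I}G(x_j)\wedge\bigwedge_{j\notin I}\neg G(x_j).
\]
Obtain $\phi^*$ from $\phi$ by substituting $\bigvee_I(G_I(\bar x)\wedge\hat P(a,\bar x^I))$ for each $P(\bar x)$. No quantifiers are relativized here, so $\chi^*\in L$.

\textit{Claim 3}. $G_I(\bar x)\to(\phi^*(\bar x)\leftrightarrow\phi^a(\bar x^I))$ for all $\phi(\bar x)$ and $I$.

We use induction on $\phi$. For an atom, $G_I(\bar x)$ proves the guard of one disjunct and refutes the other guards. The connectives are immediate. Let $\phi$ be $\forall y\psi(\bar x,y)$ or $\exists y\psi(\bar x,y)$, and assume $G_I(\bar x)$. Write $\eta(y,y')$ for $\psi^*(\bar x,y)\leftrightarrow\psi^a(\bar x^I,y')$. Both cases follow from
\[
\forall y\exists y'(E(a,y')\wedge\eta(y,y'))\quad\text{and}\quad\forall y'(E(a,y')\to\exists y\,\eta(y,y')).
\]
For the first formula, take $y'=y$ if $G(y)$ and $y'=z$ if $\neg G(y)$, and use Claim 1 and the induction hypothesis. For the second, Claim 2 gives $y$ with $G(y)$ and $y\approx y'$. The induction hypothesis gives $\eta(y,y)$. The variable $y$ occurs free in $\psi^a$ only within atoms $\hat P$, so \eqref{E:cong} gives $\psi^a(\bar x^I,y)\leftrightarrow\psi^a(\bar x^I,y')$. Hence $\eta(y,y')$.

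By Claim 3 we have $\chi^*\leftrightarrow\chi^a$, and so $\neg\chi^*$ by \eqref{E:chi}. Since $\forall z\chi^*\in L$, our assumptions are contradictory in $L$.
\end{proof}

\begin{lemma}\label{L:asim1}
There is a $\Sigma$-asimulation on $\M_1$ such that the map $(1)\mapsto(0)$ belongs to every $\A(w,w)$.
\end{lemma}
\begin{proof}
We relate only worlds with the same first coordinate. Let $\A((k,s),(k,t))$ consist of the finite injective maps $f$ such that:
\begin{enumerate}
\item[(a)] $dom(f)$ is closed under parents, $f$ sends roots to roots, and it sends a child of $a$ to a child of $fa$ with the same label;
\item[(b)] $(k,s)\Vdash x\sim y$ iff $(k,t)\Vdash fx\sim fy$;
\item[(c)] $f$ preserves the colour of every non-root whose label is outside $D_k$.
\end{enumerate}
The inverse of such a map belongs to $\A((k,t),(k,s))$. Condition (atom) is clear, and $(1)\mapsto(0)$ satisfies (a)--(c).

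\textit{Condition (forth)}. Adding ancestors first, it suffices to extend $f$ to a new element $x$ that is a root or has its parent $a$ in $dom(f)$. A root is sent to an unused root. Otherwise let $d$ be the label of $x$. We send $x$ to an unused child of $fa$ with label $d$, chosen as follows. If $d\notin D_k$, it has the colour of $x$. If $d\in D_k$ and $x\sim y$ for some $y\in dom(f)$, it lies in the class of $fy$, which is infinite. In the remaining case it lies in one of the infinitely many classes that miss the range of $f$.

\textit{Condition (back)}. Let $(k',t')\geq(k,t)$. For $a\in dom(f)$ and $d\in D_{k'}\setminus D_k$, pull $t'_{fa,d}$ back along $f$ to the finite set $\{u\mid a^\frown(d,u)\in dom(f)\}$. By \eqref{E:dense}, the result extends to a relation $s'_{a,d}$ in the family required by the colour of $a$. Choose the other new values of $s'\supseteq s$ arbitrarily in the required families. Then $f\in\A((k',s'),(k',t'))$. Any given $b$ can now be added to its range by applying (forth) to $f^{-1}$.
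\end{proof}

\begin{theorem}\label{T:gap}
If $\IQC\subsetneq L\subseteq\LCD$, then $L$ has neither the Beth property nor CIP.
\end{theorem}
\begin{proof}
The model $\M_1$ has constant domain, so it is an $L$-model. By Lemmas \ref{L:valid1}--\ref{L:asim1}, Lemma \ref{L:criterion} applies to $T_1(X)$.
\end{proof}

\begin{corollary}
Let $\delta:=\forall x(P(x)\vee\neg P(x))$ and $\varepsilon:=\exists xP(x)$. The Beth property and CIP fail for the extension of $\IQC$ by any one of Markov's principle $\delta\wedge\neg\neg\varepsilon\to\varepsilon$, the omniscience principle $\delta\to\varepsilon\vee\neg\varepsilon$, and its weak form $\delta\to\neg\neg\varepsilon\vee\neg\varepsilon$.
\end{corollary}
\begin{proof}
The formula $\delta$ implies $\forall x(\varepsilon\vee\neg P(x))$. So $\LCD$ contains the second principle, and that principle implies the other two. Take a root with one individual, which never satisfies $P$, and a successor with a new individual satisfying $P$. This refutes the first two principles. Adding an incomparable successor without new individuals refutes the third.
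\end{proof}

\section{Beth definability in least predicate extensions}\label{S:least}

By (F4), an intermediate propositional logic is contained in $\LC$ or is locally tabular. We give a counterexample for each case, and then prove interpolation for the logics that remain. In each counterexample, $\Sigma$ denotes the set of letters other than $X$.

\subsection{Logics contained in $\LC$}

Let $L\subseteq\Q\LC$ be a logic containing a propositional formula $\chi\notin\IPC$. By (F3), fix a valuation on $\mathcal T=\{1,\dots,m\}^{\leq n}$ that refutes $\chi$ at the root.

Let $\Omega=\omega\times\mathbb Q$, ordered lexicographically, and call the sets $\{j\}\times\mathbb Q$ \emph{blocks}. Enumerate $\Omega$ without repetitions as $a_0,a_1,\dots$, and partition it into dense sets $Z_{l,i}$, where $l\leq\omega$ and $0\leq i\leq m$. An element $a_j\in Z_{l,i}$ has \emph{tag} $i$. It is a \emph{child} of $a_l$ if $l<j$ and $a_l<a_j$, and otherwise it is a \emph{root}. Every element has finitely many ancestors, all smaller than itself. The roots with a given tag are dense in $\Omega$, and the children of $a$ with a given tag are dense above $a$.

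We define the \emph{active} elements by recursion on the number of ancestors. Roots are inactive. For each $a$ and each non-empty intersection $J$ of a block with $\{x\mid x>a\}$, choose the active children of $a$ in $J$ as follows.
\begin{itemize}
\item If $a$ is active, they form an increasing $\mathbb Z$-sequence, unbounded in $J$ in both directions, whose tags repeat the pattern $1,0,2,0,\dots,m,0$.
\item If $a$ is inactive, they consist of a point $y$ with tag $0$, an increasing $\omega$-sequence with supremum $y$ whose tags repeat $1,\dots,m$, and an increasing $\omega$-sequence above $y$, cofinal in $J$, whose tags repeat $0,1,\dots,m$.
\end{itemize}
In both cases:
\begin{equation}\label{E:cofinal}
\parbox{0.8\textwidth}{among the children of $a$ with a given tag, the active ones are cofinal in $J$ and the inactive ones are dense in $J$.}
\end{equation}

\begin{definition}
The model $\M_2$ has the linear frame $\Omega$ and the domains $D_w=\{x\mid x\leq w\}$. The letter $<$ denotes the order, and $X(x)$ says that $x$ is active. For $0\leq i\leq m$, $\Ch_i(a,x)$ says that $x$ is a child of $a$ with tag $i$. For $1\leq k\leq n+1$, $S_k(z,x)$ says that $x$ is in the $k$-th block after that of $z$. Finally, $w\Vdash C(x)$ iff $x$ is active or $x<w$.
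\end{definition}

Thus $C$ reveals whether $x$ is active only at the world where $x$ first appears. In formulas, $x\leq y$ stands for $\neg(y<x)$. We also use the following abbreviations, suppressing the parameters $a,z$:
\begin{align*}
\Old(x)&:=\exists y(x<y),\\
H_{k,i}(x)&:=\Ch_i(a,x)\wedge S_k(z,x)\wedge X(x),\\
\First_k(y)&:=H_{k,0}(y)\wedge\neg\exists x(x<y\wedge H_{k,0}(x)),\qquad e_k:=\exists y\First_k(y),\\
\Lab_i(y)&:=\exists x\Bigl(x<y\wedge\Ch_i(a,x)\wedge X(x)\wedge{}\\
&\qquad\qquad\neg\exists x'\bigl(x<x'<y\wedge X(x')\wedge\textstyle\bigvee_{j=1}^m\Ch_j(a,x')\bigr)\Bigr).
\end{align*}
In $\M_2$ we have $w\Vdash\Old(x)$ iff $x<w$. The formulas $\First_k$ and $\Lab_i$ have their classical meaning there, because they do not contain $C$ and all their quantifiers are bounded by $y$.

The sentence $T_2(X)$ is the conjunction of the universal closures of the following formulas, where $1\leq k\leq n$ and $1\leq i,j\leq m$. The first three are
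\begin{align}
&X(x)\vee\neg X(x),\tag{G1}\\
&C(x)\leftrightarrow X(x)\vee\Old(x),\tag{G2}\\
&\neg X(a)\to\neg\forall z(a<z\to e_1).\tag{G3}
\end{align}
The next three are taken with the antecedent $a<z\wedge X(a)$:
\begin{align}
&S_k(z,y)\to\Lab_1(y)\vee\dots\vee\Lab_m(y),\tag{A1}\\
&y\leq y'\wedge y'\leq y\to\neg(\Lab_i(y)\wedge\Lab_j(y'))\qquad(i\neq j),\tag{A2}\\
&H_{k,i}(x)\wedge\forall x'\bigl(H_{k,0}(x')\wedge\forall y(x<y\leq x'\to\Lab_i(y))\to\Old(x')\bigr)\notag\\
&\qquad\to\Old(x).\tag{A3}
\end{align}
The last five are taken with the antecedent $a<z\wedge\neg X(a)$:
\begin{align}
&\First_k(y)\wedge\First_k(y')\to y\leq y',\tag{I1}\\
&\forall x(H_{k,i}(x)\to\Old(x)\vee e_k)\to e_k,\tag{I2}\\
&e_k\vee\forall y(\First_k(y)\to x<y),\tag{I3}\\
&H_{k,0}(x)\to\exists y(\First_k(y)\wedge y\leq x),\tag{I4}\\
&S_k(z,x)\wedge e_{k+1}\to\Old(x).\tag{I5}
\end{align}

\begin{lemma}\label{L:valid2}
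$T_2(X)$ is valid in $\M_2$.
\end{lemma}
\begin{proof}
(G1) and (G2) are clear. If $a<z$, then the blocks after that of $z$ lie wholly above $a$.

Let $a$ be active. Below any $y$ in such a block there is a last active child of $a$ with non-zero tag, and $\Lab_i(y)$ says that this tag is $i$. This gives (A1), and (A2) is immediate. For (A3), suppose that $H_{k,i}(x)$ holds at $w$ and $\Old(x)$ fails, so that $w=x$. The next active child $x'$ of $a$ has tag $0$, and all $y$ with $x<y\leq x'$ satisfy $\Lab_i$. So the universal premise of (A3) is refuted by the individual $x'$ at the world $x'$.

Let $a$ be inactive. Exactly one point $y_k$ satisfies $\First_k$, and $w\Vdash e_k$ iff $y_k\leq w$. This gives (I1) and (I3)--(I5). If $w<y_k$, there is an $x$ with $w<x<y_k$ and $H_{k,i}(x)$. At the world $x$ both $\Old(x)$ and $e_k$ fail, which gives (I2). Finally, for any world $w\geq a$ and any $z>w$, the formula $a<z\to e_1$ fails at the world $z$. This gives (G3).
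\end{proof}

\begin{lemma}\label{L:implicit2}
$\neg(T_2(X)\wedge T_2(Y)\wedge X(a)\wedge\neg Y(a))\in L$.
\end{lemma}
\begin{proof}
In this proof $\Lab_i$ and (A1)--(A3) are written with $X$, whereas $\First_k$, $e_k$ and (I1)--(I5) are written with $Y$. We distinguish $H^X_{k,i}$ from $H^Y_{k,i}$. For $t=(t_1,\dots,t_l)\in\mathcal T$ put
\[
N_t:=\bigwedge_{k=1}^l\exists y(\First_k(y)\wedge\Lab_{t_k}(y)).
\]
Obtain $\chi^*$ from $\chi$ by substituting $\bigvee\{N_t\mid t\Vdash p\}$ for each variable $p$. Then $\forall z\chi^*\in L$. By completeness of $\IQC$, it suffices to show that, in an arbitrary model, a world forcing $T_2(X)$, $T_2(Y)$, $X(a)$ and $\neg Y(a)$ does not force $\forall z\chi^*$.

By (G3) for $Y$, such a world has a successor $w_0$ with an individual $z$ such that $w_0\Vdash a<z$ and $w_0\nVdash e_1$. By (I1) and (A2), the sequences $t$ with $w\Vdash N_t$ form a chain for each $w\geq w_0$. Let $t(w)$ be the longest of them. The map $w\mapsto t(w)$ is monotone and sends $w_0$ to the root. We claim that it is a p-morphism on the cone of $w_0$.

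Let $t(w)$ have length $k-1<n$ and let $1\leq i\leq m$. It suffices to find $w''\geq w$ with $t(w'')=t(w)^\frown i$. By (A1) and the maximality of $t(w)$, we have $w\nVdash e_k$. By (I2) there are $w'\geq w$ and $x$ such that $w'$ forces $H^Y_{k,i}(x)$ but neither $\Old(x)$ nor $e_k$. The two versions of (G2) give $w'\Vdash H^X_{k,i}(x)$, and (I3) gives
\[
w'\Vdash\forall y(\First_k(y)\to x<y).
\]
By (A3) there are $w''\geq w'$ and $x'$ with $w''\nVdash\Old(x')$ and
\[
w''\Vdash H^X_{k,0}(x')\wedge\forall y(x<y\leq x'\to\Lab_i(y)).
\]
By (G2) again, $w''\Vdash H^Y_{k,0}(x')$. So (I4) provides at $w''$ a $y\leq x'$ with $\First_k(y)$. The two displayed formulas give $x<y$ and then $\Lab_i(y)$. Finally, $w''\nVdash e_{k+1}$ by (I5). Hence $t(w'')=t(w)^\frown i$, as claimed.

The formula substituted for $p$ holds at $w$ iff $t(w)\Vdash p$. Therefore $w_0\nVdash\chi^*$.
\end{proof}

\begin{proposition}\label{P:linear}
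A logic $L\subseteq\Q\LC$ that contains a propositional formula outside $\IPC$ lacks the Beth property.
\end{proposition}
\begin{proof}
The linear model $\M_2$ is an $L$-model. By Lemmas \ref{L:valid2} and \ref{L:implicit2}, it remains to verify condition 2 of Lemma \ref{L:criterion}.

Call a finite partial map on $\Omega$ an \emph{embedding} if its domain is closed under parents, it is strictly increasing, and it preserves blocks, tags, roots and the parent relation. The inverse of an embedding is an embedding. An embedding $f$ extends to any new $x$ that is a root or has its parent in $dom(f)$. Indeed, the points in the block of $x$ that are correctly placed relative to the range of $f$ form a non-empty open interval. By density this interval contains a root, or a child of the required parent, with the required tag. If $x$ exceeds all of $dom(f)$, the interval is a final segment of the block. In that case, by \eqref{E:cofinal}, the image can also be chosen to be active iff $x$ is.

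Let $\A(w,v)$ be empty unless $w,v$ are both active or both inactive. In that case let it consist of the embeddings $f$ such that $w$ is the largest element of $dom(f)$ and $fw=v$. Condition (atom) is clear, also for $C$. Condition (forth) follows by adding ancestors one at a time. For (back), let $v'\geq v$ and $b\leq v'$. If $v'>v$, extend $f^{-1}$ first to the proper ancestors of $v'$ and then to $v'$, preserving activity at the last step. In either case the image $w'$ of $v'$ satisfies $w'\geq w$. A further extension to $b$ gives $(f')^{-1}$.

Now take a root $r$ and two children $b,b'$ of $r$ with the same block and tag, $b$ active and $b'$ inactive. Let $w$ be a root above both. The map that fixes $r$ and $w$ and sends $b$ to $b'$ belongs to $\A(w,w)$.
\end{proof}

\subsection{Locally tabular logics}

Let $\Lambda$ be locally tabular, and suppose that $\alpha\to\beta\in\Lambda$ has no interpolant. Call the variables common to $\alpha$ and $\beta$ \emph{shared}, and their other variables \emph{private}. Let $\pi\Gamma$ denote the set of formulas of $\Gamma$ in the shared variables.

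We begin with the standard semantic form of this assumption. By local tabularity, $\alpha$ has a strongest consequence $\theta$ in the shared variables, and $\theta\to\beta\notin\Lambda$. Take a prime $\Lambda$-theory $\Gamma_0$ in the variables of $\beta$ that contains $\theta$ and omits $\beta$. If a shared formula $\varepsilon$ follows from $\alpha$ and some $\delta\in\pi\Gamma_0$, then $\theta$ implies $\delta\to\varepsilon$, so $\varepsilon\in\pi\Gamma_0$. The prime filter theorem therefore gives a prime $\Lambda$-theory $\Gamma_1\ni\alpha$ in the variables of $\alpha$ with $\pi\Gamma_1=\pi\Gamma_0$.

Let $\F_0$, $\F_1$ and $\F$ be the finite posets of prime extensions of $\Gamma_0$, $\Gamma_1$ and $\pi\Gamma_0$, each in its own variables. The same argument shows that $\pi$ is a p-morphism from each $\F_i$ onto $\F$. In particular, it sends maximal points to maximal points. The frames $\F_i$ validate $\Lambda$, since each of their upsets is defined by a formula.

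A \emph{labelled forest} is a countable forest on a subset of $\omega_1$, in which every node has finitely many ancestors, with the following structure.
\begin{itemize}
\item Every node is a \emph{bit} or a \emph{test}, and the roots are bits.
\item A bit has a \emph{colour} $i\in\{0,1\}$. Its children are tests, each of which has a \emph{state} in $\F_i$.
\item The children of a test are bits, each \emph{tagged} with a private variable. A child with tag $q$ may have colour $1$ only if $q$ belongs to the state of the test.
\item A test is \emph{closed} if its state is maximal, and \emph{open} otherwise. At most one test is open.
\end{itemize}
The forest is \emph{rich} if it has infinitely many roots of each colour, every bit of colour $i$ has infinitely many children in each maximal state of $\F_i$, and every test has infinitely many children with each permitted combination of tag and colour. Any labelled forest can be made rich by adding fresh bits and closed tests.

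\begin{definition}
The worlds of $\M_3$ are the rich labelled forests, and $D_w$ is the set of nodes of $w$. Write $w[z]$ for the state of a test $z$ in $w$. We put $w\leq v$ iff $w$ is a subforest of $v$ closed under parents, with the same colours and tags, and $w[z]\subseteq v[z]$ for all tests $z$ of $w$. At $w$:
\begin{itemize}
\item $B(a)$ says that $a$ is a bit, and $X(a)$ that it is a bit of colour $1$;
\item $O(a,z)$ says that $z$ is a test with parent $a$;
\item for private $q$, $R_q(z,x)$ says that $x$ is a child of the test $z$ with tag $q$;
\item for shared $p$, $P_p(z)$ says that $z$ is a test with $p\in w[z]$.
\end{itemize}
\end{definition}

We can always raise the state of an open test and then restore richness. Hence, for every test $z$ of $w$:
\begin{equation}\label{E:pm}
v\mapsto v[z]\text{ is a p-morphism from the cone of }w\text{ onto the cone of }w[z].
\end{equation}

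Consider the finite injective maps $f$ from $D_w$ to $D_v$ whose domain is closed under parents and which preserve roots, tags and the parent relation. Let $\A^-(w,v)$ consist of those with $\pi(w[z])\subseteq\pi(v[fz])$ for all tests $z\in dom(f)$. Let $\A^+(w,v)$ consist of those that preserve colours and satisfy $w[z]\subseteq v[fz]$ for all such $z$.

\begin{lemma}\label{L:asim3}
$\A^-$ is a $\Sigma$-asimulation and $\A^+$ is a $(\Sigma\cup\{X\})$-asimulation on $\M_3$.
\end{lemma}
\begin{proof}
Condition (atom) is clear. Let $\rho$ be $\pi$ in the case of $\A^-$ and the identity in the case of $\A^+$.

\textit{Condition (forth)}. We add nodes one at a time, parents first, using the richness of $v$. A test $z$ with parent $a$ is sent to an unused closed child $z'$ of $fa$ with $\rho(w[z])\subseteq\rho(v[z'])$. For $\A^-$ such a child exists because $\pi$ is onto $\F$ and monotone. A bit is sent to an unused root, or to an unused child of the required test with the same tag. For $\A^+$ its colour can be preserved, because the image of its parent has at least as large a state.

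\textit{Condition (back)}. Let $v'\geq v$ and $b\in D_{v'}$. Let $U$ consist of the range of $f$ together with $b$ and its ancestors. We modify $w$ in three steps.

First, close the open test of $w$ if there is one outside $dom(f)$. Second, raise the state of each test $z\in dom(f)$ to a state with $\rho$-image $\rho(v'[fz])$, chosen maximal if $fz$ is closed in $v'$. This is possible because $\rho$ is a p-morphism. Third, adjoin fresh copies of the nodes of $U$ outside the range of $f$, with the corresponding parents and tags. For $\A^+$, copy their colours and states. For $\A^-$, give the new bits colour $0$, and give each new test a state with the same $\pi$-image as its original, maximal if the original is closed.

Every open test now corresponds to an open test in $U$, so there is at most one. Enlarge the result to a rich forest $w'$. Then $w'\geq w$, and the evident bijection $f'\supseteq f$ onto $U$ is as required.
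\end{proof}

\begin{lemma}\label{L:model3}
$\M_3$ is a $\Q\Lambda$-model.
\end{lemma}
\begin{proof}
Let $\gamma(p_1,\dots,p_l)\in\Lambda$, and let $\phi_1,\dots,\phi_l$ be sentences with parameters in $D_w$. Suppose that $v,v'\geq w$ give the same states to the tests of $w$. Then the identity on the parameters and their ancestors is in both $\A^+(v,v')$ and $\A^+(v',v)$. By Lemma \ref{L:preserve}, $v$ and $v'$ agree on every $\phi_j$.

If $w$ has no open test, the $\phi_j$ therefore have constant truth values on the cone of $w$, and $w\Vdash\gamma(\bar\phi)$ because $\gamma$ is a classical tautology. If $w$ has the open test $z$, their truth values at $v\geq w$ depend only on $v[z]$. By \eqref{E:pm} they induce a valuation on the cone of $w[z]$. This frame validates $\gamma$, so again $w\Vdash\gamma(\bar\phi)$.
\end{proof}

\begin{proposition}\label{P:tabular}
If $\Lambda$ is locally tabular and lacks interpolation, then $\Q\Lambda$ lacks the Beth property.
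\end{proposition}
\begin{proof}
Obtain $\gamma^X(z)$ from a propositional formula $\gamma$ by substituting $P_p(z)$ for each shared $p$ and $\exists x(R_q(z,x)\wedge X(x))$ for each private $q$. If $z$ is a test with state in $\F_i$ and $\gamma$ is in the variables of $\F_i$, then
\[
w\Vdash\gamma^X(z)\iff\gamma\in w[z].
\]
For variables this follows from richness, and it extends to all $\gamma$ by \eqref{E:pm}. Let $T_3(X)$ be the conjunction of the universal closures of
\begin{align*}
&(X(a)\vee\neg X(a))\wedge(X(a)\to B(a)),\\
&X(a)\to\forall z(O(a,z)\to\alpha^X(z)),\\
&B(a)\wedge\neg X(a)\to\neg\forall z(O(a,z)\to\beta^X(z)).
\end{align*}
The first formula is clearly valid in $\M_3$. So is the second, as every state in $\F_1$ contains $\alpha$. For the third, let $a$ have colour $0$ in some world. Close the open test if there is one, give $a$ a fresh child $z$ in state $\Gamma_0$, and restore richness. The resulting world does not force $\beta^X(z)$.

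Now assume $T_3(X)$, $T_3(Y)$, $X(a)$ and $\neg Y(a)$. No private variable occurs in both $\alpha$ and $\beta$, so $\alpha^X(z)\to\beta^Y(z)$ is a substitution instance of $\alpha\to\beta$. In $\Q\Lambda$ we thus obtain $\forall z(O(a,z)\to\beta^Y(z))$, contradicting $T_3(Y)$.

Finally, $\A^-(w,w)$ contains a map sending a root of colour $1$ to a root of colour $0$. By Lemmas \ref{L:asim3} and \ref{L:model3}, Lemma \ref{L:criterion} applies.
\end{proof}

\subsection{The three logics of depth two}

Fix $m\in\{1,2,\omega\}$. The logic $\Lambda_m$ contains
\begin{equation}\label{E:bd}
p\vee(p\to q\vee\neg q),
\end{equation}
and for finite $m$ it also contains
\begin{equation}\label{E:bw}
\bigwedge_{0\leq i<j\leq m}\neg(p_i\wedge p_j)\to\bigvee_{0\leq i\leq m}\neg p_i.
\end{equation}
We prove that $\Q\Lambda_m$ has CIP. We start from pairs of saturated theories, as in the semantic interpolation proofs of \cite{gabbay, ono}. We then thin out the order until the instances of $\Lambda_m$ that mix the two signatures also become valid. This step is a genericity argument in the style of model-theoretic forcing.

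Fix signatures $\Sigma_1,\Sigma_2$ and an uncountable supply of constants. A sentence is \emph{pure} if its letters all lie in $\Sigma_1$ or all lie in $\Sigma_2$. Let $Ax_j$ be the set of universal closures of the $\Sigma_j$-instances of members of $\Lambda_m$. A \emph{pair} $w$ consists of a non-empty countable set $D_w$ of constants and saturated $\Sigma_j$-theories $\Gamma_j\supseteq Ax_j$ over $D_w$, for $j=1,2$, which contain the same $(\Sigma_1\cap\Sigma_2)$-sentences. We also write $w$ for $\Gamma_1\cup\Gamma_2$, and we order pairs by inclusion. The union of a countable chain of pairs is a pair.

\begin{lemma}\label{L:pairs}
Let $w$ be a pair and let $\phi,\psi$ be pure sentences over $D_w$.
\begin{enumerate}
\item If $w\cup\{\phi\}\nvdash\psi$, then some $v\geq w$ contains $\phi$ and omits $\psi$.
\item If $w\vdash\psi$, then $\psi\in w$.
\item If a pure sentence $\forall x\theta(x)$ over $D_w$ is not in $w$, then $\theta(b)\notin v$ for some $v\geq w$ and $b\in D_v$.
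\item If $\phi\to\psi$ is pure, $\phi\notin w$ and $\neg\neg\psi\in w$, then $\phi\to\psi\in w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, apply (F1) in $\Sigma_1\cup\Sigma_2$ and restrict the saturated theory to the two signatures. For part 2, say that $\psi$ is a $\Sigma_1$-sentence and $\vdash\gamma_2\to(\gamma_1\to\psi)$, where $\gamma_j\in\Gamma_j$. An interpolant given by (F2) belongs to $\Gamma_2$ and hence to $\Gamma_1$, so $\psi\in\Gamma_1$. For part 3, part 2 gives $w\nvdash\theta(b)$ for a fresh $b$, and we argue as in part 1. Part 4 follows from \eqref{E:bd} and the disjunction property.
\end{proof}

A pure sentence $\forall x\theta$ is \emph{pending} at $w$ if $\neg\neg\forall x\theta\in w$ and $\forall x\theta\notin w$. A pair $w$ is \emph{good} if for every such sentence there is a $b\in D_w$ with $\theta(b)\notin w$.

\begin{lemma}\label{L:good}
If a pair $w$ omits a pure sentence $\psi$ over $D_w$, then so does some good pair $v\geq w$.
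\end{lemma}
\begin{proof}
We build an $\omega$-chain of pairs omitting $\psi$, considering each pure universal sentence over the eventual domain at infinitely many stages. Suppose that $\forall x\theta$ is considered at the pair $u$ and is pending there. If some extension of $u$ contains $\forall x\theta$ and omits $\psi$, we move to it.

Otherwise $u\cup\{\forall x\theta\}\vdash\psi$. Then there is a sentence $\eta$ such that $\forall x\theta\to\eta$ and $\eta\to\psi$ are pure and belong to $u$. Indeed, if $\forall x\theta\to\psi$ is pure, take $\eta=\psi$ and use Lemma \ref{L:pairs}.2; if not, take an interpolant given by (F2). Now $\neg\neg\eta\in u$ and $\eta\notin u$. By Lemma \ref{L:pairs}.4, $u$ also contains $\psi\to\eta$ and $\eta\to\forall x\theta$. Move to a pair $u'\geq u$ that omits some $\theta(b)$. It omits $\forall x\theta$ and therefore $\psi$. By Lemma \ref{L:pairs}.4 again, $\theta(b)\to\eta\in u'$. So every later pair that omits $\psi$ omits $\theta(b)$.

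The union of the chain is therefore good.
\end{proof}

Let $W$ be the poset of good pairs. By Lemma \ref{L:good} with $\psi=\bot$, every pair has a good extension, and every countable chain in $W$ has an upper bound in $W$.

An \emph{exit system} $g$ assigns to every $w\in W$ points $g_i(w)\geq w$ of $W$, for $i<m$. We write $g\leq g'$ if $g_i(w)\leq g'_i(w)$ for all $i$ and $w$. The model $\M_g$ has the worlds $W$, the domains $D_w$, atomic sentences evaluated by membership, and the order
\[
w\leq_gv\iff w=v\text{ or }g_i(w)\leq v\text{ for some }i<m.
\]
Below, cones are always taken in $(W,\leq)$; they are upward closed for $\leq_g$ as well. Call $g$ \emph{adequate} if, for every $w$, each pure $\phi$ over $D_w$ with $\neg\phi\notin w$ belongs to some $g_i(w)$. If $g$ is adequate, then so is every $g'\geq g$.

\begin{lemma}\label{L:adequate}
Adequate exit systems exist. If $g$ is adequate, then a pure sentence over $D_w$ is forced at $w$ in $\M_g$ iff it belongs to $w$.
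\end{lemma}
\begin{proof}
If $\neg\phi\notin w$, then some good extension of $w$ contains $\phi$. This gives existence for $m=\omega$.

Let $m$ be finite. Call a good $v\geq w$ \emph{decisive} if it contains $\phi$ or $\neg\phi$ for every pure $\phi$ over $D_w$. Using a countable chain, we see that every extension of $w$ lies below a decisive one. The \emph{$j$-type} of a decisive $v$ is its set of $\Sigma_j$-sentences over $D_w$. There are at most $m$ different $j$-types. Otherwise there would be $m+1$ pairwise inconsistent $\Sigma_j$-sentences, none with its negation in $w$, contrary to \eqref{E:bw}. It suffices to choose $m$ decisive extensions that realize all $1$-types and all $2$-types. This is trivial unless $m=2$ and there are two types of each kind. In that case take $v,v'$ with different $1$-types. If their $2$-types agree, take $v''$ with the other $2$-type, and pair it with the one of $v,v'$ whose $1$-type differs from its own.

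The second assertion is proved by induction. Only implications and universal sentences outside $w$ need an argument.

Let $\phi\to\psi\notin w$. If $\phi\in w$, then $w$ itself refutes the implication. Otherwise $\phi\to\psi\vee\neg\psi\in w$ by \eqref{E:bd}. Some extension of $w$ contains $\phi$ and omits $\psi$, and so it contains $\phi\wedge\neg\psi$. By adequacy some $g_i(w)$ contains this conjunction, and it refutes the implication.

Let $\forall x\theta\notin w$. If this sentence is pending, goodness gives a counterexample at $w$. Otherwise some $g_i(w)$ contains $\neg\forall x\theta$. By Lemmas \ref{L:pairs}.3 and \ref{L:good}, some good $v\geq g_i(w)$ omits an instance $\theta(b)$, and $w\leq_gv$.
\end{proof}

Say that $g$ \emph{settles} a $(\Sigma_1\cup\Sigma_2)$-formula $\phi(\bar x)$ if, for all $w$, $i$ and $\bar a$ in $D_w$, the truth value of $\phi(\bar a)$ in $\M_g$ is constant on the cone of $g_i(w)$.

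\begin{lemma}\label{L:settle}
Every exit system lies below one that settles all formulas.
\end{lemma}
\begin{proof}
\textit{Claim 1}. If $g$ settles $\phi$ and all its subformulas, and $g\leq g'$, then $\phi$ has the same truth values in $\M_g$ and $\M_{g'}$. In particular, $g'$ settles $\phi$.

We use induction on $\phi$; only $\to$ and $\forall$ matter. Since $\leq_{g'}$ is contained in $\leq_g$, a refutation in $\M_{g'}$ is also one in $\M_g$. Conversely, let $\phi(\bar a)$ fail at $w$ in $\M_g$. If the refuting world is $w$, we are done. Otherwise $\phi(\bar a)$ fails in $\M_g$ somewhere in the cone of some $g_i(w)$, and hence at $g'_i(w)$. So there is a refuting world $v\geq g'_i(w)$, and $w\leq_{g'}v$.

\textit{Claim 2}. If $g$ settles all proper subformulas of $\phi$, then some $g'\geq g$ settles $\phi$.

If $\phi$ is $\bot$, a conjunction, a disjunction or an implication, then $g$ already settles it. Otherwise, let $U_{\bar a}$ be the upset of those $v$ such that $\bar a$ is in $D_v$ and $\phi(\bar a)$ holds in $\M_g$ throughout the cone of $v$. Using a countable chain, choose $g'_i(w)\geq g_i(w)$ whose cone is, for each $\bar a$ in $D_w$, contained in $U_{\bar a}$ or disjoint from it. By Claim 1, the proper subformulas keep their truth values in $\M_{g'}$. Hence $\phi(\bar a)$ holds in $\M_{g'}$ on any cone contained in $U_{\bar a}$.

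Let $v$ lie in a cone disjoint from $U_{\bar a}$. We show that $\phi(\bar a)$ fails at $v$ in $\M_{g'}$. If $\phi$ is atomic or existential, it has the same truth values in both models, and its truth at $v$ would give $g_0(v)\in U_{\bar a}$ by persistence. If $\phi$ is universal, then $g'_0(v)\notin U_{\bar a}$ shows that some instance fails at a world $u\geq g'_0(v)$, and $v\leq_{g'}u$.

Now enumerate the formulas, listing subformulas first. The claims give an increasing sequence of exit systems that settle them in turn. By Claim 1, a pointwise upper bound of this sequence settles them all.
\end{proof}

\begin{proposition}\label{P:positive}
$\Q\Lambda_m$ has CIP for $m\in\{1,2,\omega\}$.
\end{proposition}
\begin{proof}
Suppose that $\phi$ and $\psi$, with signatures $\Sigma_1$ and $\Sigma_2$, have no interpolant in $\Q\Lambda_m$. Treat their free variables as constants. By (F2), $Ax_1\cup Ax_2\cup\{\phi\}\nvdash\psi$. By (F1) and Lemma \ref{L:good}, some good pair contains $\phi$ and omits $\psi$. Lemmas \ref{L:adequate} and \ref{L:settle} give an adequate $g$ that settles all formulas, and $\M_g$ refutes $\phi\to\psi$.

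It remains to see that $\M_g$ is a $\Q\Lambda_m$-model. Let $\theta_1,\dots,\theta_l$ be sentences over $D_w$. On the frame defining $\Lambda_m$, make $p_j$ true at the root iff $w\Vdash\theta_j$, and at the $i$-th maximal point iff $g_i(w)\Vdash\theta_j$. The $\leq_g$-successors of $w$ are $w$ itself and the members of the cones of the $g_i(w)$. On each of these cones, all sentences over $D_w$ have constant truth values. By induction, a propositional formula $\gamma(\bar p)$ holds at the root, or at the $i$-th maximal point, iff $\gamma(\bar\theta)$ holds at $w$, or at $g_i(w)$, respectively. So $w\Vdash\gamma(\bar\theta)$ whenever $\gamma\in\Lambda_m$. Hence $\phi\to\psi\notin\Q\Lambda_m$.
\end{proof}

\begin{theorem}\label{T:five}
For an intermediate propositional logic $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\Q\Lambda$ has the Beth property;
\item $\Q\Lambda$ has CIP;
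\item $\Lambda$ is one of $\IPC$, $\Lambda_\omega$, $\Lambda_2$, $\Lambda_1$, $\CPC$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement 3 implies statement 2 by (F2) and Proposition \ref{P:positive}, and 2 implies 1. Assume 1. If $\Lambda\subseteq\LC$, then $\Lambda=\IPC$ by Proposition \ref{P:linear}. Otherwise $\Lambda$ is locally tabular by (F4), and so it has interpolation by Proposition \ref{P:tabular}. It is then one of the four logics in (F5) that are not contained in $\LC$.
\end{proof}

\section{Conclusion}\label{S:con}

We have shown that Beth's theorem singles out $\IQC$ among all sublogics of $\LCD$, and that Kreisel's theorem survives the passage to the least predicate extension for only five intermediate logics. In particular, it fails for the predicate logics of weak excluded middle, of linearity, and of depth at most $n$ for each $n\geq3$, when these are axiomatized by their propositional schemes.

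Our three countermodels refute the double negation shift $\forall x\neg\neg P(x)\to\neg\neg\forall xP(x)$, so they give no information about the logics that contain it. We have also not treated languages with identity. Finally, Proposition \ref{P:linear} requires a new \emph{propositional} theorem, and we do not know whether $\IQC$ is the only sublogic of $\Q\LC$ with the Beth property.

\begin{thebibliography}{99}
\bibitem{cz} A. Chagrov and M. Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.
\bibitem{fine} K. Fine. Failures of the interpolation lemma in quantified modal logic. \emph{Journal of Symbolic Logic}, 44:201--206, 1979.
\bibitem{friedman} H. Friedman. Beth's theorem in cardinality logics. \emph{Israel Journal of Mathematics}, 14:205--212, 1973.
\bibitem{gabbay} D. M. Gabbay. Semantic proof of Craig's interpolation theorem for intuitionistic logic and extensions, Parts I and II. In \emph{Logic Colloquium '69}. North-Holland, 1971.
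\bibitem{gm} D. M. Gabbay and L. Maksimova. \emph{Interpolation and Definability: Modal and Intuitionistic Logics}. Oxford University Press, 2005.
\bibitem{kreisel} G. Kreisel. Explicit definability in intuitionistic logic (abstract). \emph{Journal of Symbolic Logic}, 25:389--390, 1960.
\bibitem{ms} J. A. Makowsky and S. Shelah. The theorems of Beth and Craig in abstract model theory I. \emph{Transactions of the American Mathematical Society}, 256:215--239, 1979.
\bibitem{maks} L. L. Maksimova. Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras. \emph{Algebra and Logic}, 16:427--455, 1977.
\bibitem{mou} G. Mints, G. Olkhovikov and A. Urquhart. Failure of interpolation in constant domain intuitionistic logic. \emph{Journal of Symbolic Logic}, 78:937--950, 2013. Preprint version: arXiv:1202.3519.
\bibitem{olkbeth} G. K. Olkhovikov. Intuitionistic predicate logic of constant domains does not have Beth property. arXiv:1204.5788, 2012.
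\bibitem{olk} G. K. Olkhovikov. Model-theoretic characterization of intuitionistic predicate formulas. \emph{Journal of Logic and Computation}, 24:809--829, 2014.
\bibitem{ob} G. K. Olkhovikov and G. Badia. Craig interpolation theorem fails in bi-intuitionistic predicate logic. arXiv:2205.00245, 2022.
\bibitem{ono} H. Ono. Craig's interpolation theorem for the intuitionistic logic and its extensions---a semantical approach. \emph{Studia Logica}, 45:19--33, 1986.
\bibitem{schutte} K. Sch\"utte. Der Interpolationssatz der intuitionistischen Pr\"adikatenlogik. \emph{Mathematische Annalen}, 148:192--200, 1962.
\bibitem{shreiner} P. A. Shreiner. Intermediate predicate logic without the Beth property. \emph{Algebra and Logic}, 37(1), 1998.
\bibitem{suzuki} N.-Y. Suzuki. Constructing a continuum of predicate extensions of each intermediate propositional logic. \emph{Studia Logica}, 54:173--198, 1995.
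\bibitem{tvd} A. S. Troelstra and D. van Dalen. \emph{Constructivism in Mathematics}, Vol.~I. North-Holland, 1988.
\end{thebibliography}

\end{document}
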